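\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathfrak L}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\begin{document}

\title[Non-symmetric L\'evy operators]{Non-symmetric L\'evy operators:\\ sharp boundary regularity and integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for L\'evy operators $L$ of order $2s$ whose L\'evy measure need not be symmetric, homogeneous, or absolutely continuous.

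First, we expand solutions at boundary points of $C^{1,\omega}$ domains, under a Dini-type condition on $\omega$ which we prove to be necessary for this class of operators. For stable operators in $C^{1,\alpha}$ domains we obtain $u/d^\gamma\in C^\varepsilon$ for every $\varepsilon<\min\{\alpha,\frac{2s\alpha}{1+\alpha},2s-\sup\gamma\}$. The threshold $\min\{\alpha,\frac{2s\alpha}{1+\alpha}\}$ is optimal, already for symmetric operators.

Second, we prove an integration by parts identity with an explicit local boundary term. It holds for all these operators and all bounded right hand sides, in the domains above and in all bounded convex domains.
\end{abstract}

\maketitle

\section{Introduction and results}

Solutions of Dirichlet problems for symmetric stable operators of order $2s$ vanish like $d^s$, where $d$ is the distance to the boundary; see \cite{RS1,Gb1,RS3,FR}. Dipierro, Ros-Oton, Serra and Valdinoci \cite{DRSV} showed that, without symmetry, $s$ must be replaced by an exponent $\gamma$ depending on the normal; see also \cite{Jus}. In $C^{1,\alpha}$ domains they proved that $u/d^\gamma$ is H\"older continuous with some small exponent, and deduced an integration by parts identity. The homogeneity assumption has since been removed from the boundary regularity theory of \emph{symmetric} operators, by Ros-Oton and Weidner \cite{RW} and by Grube and Ros-Oton \cite{GR}.

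Here we drop symmetry and homogeneity together. The paper has three aims:
\begin{enumerate}
\item[(a)] To obtain boundary expansions and a Hopf lemma for general L\'evy operators of order $2s$.
\item[(b)] To determine exactly how regular the boundary must be, and the best H\"older exponent in $C^{1,\alpha}$ domains.
\item[(c)] To prove the integration by parts identity in the same generality.
\end{enumerate}

\subsection{The setting}

Let $s\in(0,1)$, $b\in\R^n$, and let $K$ be a L\'evy measure on $\R^n\setminus\{0\}$. We consider
\begin{equation}\label{L}
Lu(x)=b\cdot\nabla u(x)+\int_{\R^n}\big(u(x)-u(x+y)+\nabla u(x)\cdot y\,\chi_{B_1}(y)\big)K(dy).
\end{equation}
Its symbol $\psi=\mathcal A+i\mathcal B$ is defined by $Le^{i\xi\cdot x}=\psi(\xi)e^{i\xi\cdot x}$, and its adjoint $L^*$ has symbol $\overline\psi$. We write $L\in\LL$ if
\begin{equation}\label{order}
\lambda|\xi|^{2s}\le\mathcal A(\xi)\le|\psi(\xi)|\le\Lambda|\xi|^{2s}\qquad\text{for all }\xi\in\R^n,
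\end{equation}
with fixed $0<\lambda\le\Lambda$, and if, \emph{only in the case $s\le\frac12$},
\begin{equation}\label{twosided}
K(\{y\cdot e\ge r\})\ge\lambda r^{-2s}\qquad\text{for all }r>0,\ e\in S^{n-1}.
\end{equation}
We call $L$ \emph{stable} if $\psi$ is positively homogeneous of degree $2s$, and then set
\[
\gamma(\nu):=s+\frac1\pi\arctan\frac{\mathcal B(\nu)}{\mathcal A(\nu)},\qquad\gamma^*(\nu):=2s-\gamma(\nu).
\]
Up to the value of $\lambda$, condition \eqref{twosided} follows from \eqref{order} when $K$ is symmetric, and when $L$ is stable with $s=\frac12$. For stable operators with $s<\frac12$ it is equivalent to $0<\gamma<2s$ on $S^{n-1}$, on which the boundary results of \cite{DRSV} also rely. Equations are understood in the sense of distributions.

\subsection{Boundary regularity}

For each $\nu\in S^{n-1}$ there is exactly one $V_\nu\in C(\R)$, growing at most like a power less than $2s$, such that
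\[
L\big[V_\nu(x\cdot\nu)\big]=0\ \text{ in }\{x\cdot\nu>0\},\qquad V_\nu=0\ \text{ in }(-\infty,0],\qquad\int_0^\infty e^{-t}V_\nu(t)\,dt=1;
\]
see Proposition \ref{profile} and Theorem \ref{liouville}. It is positive in $(0,\infty)$, and for some $\mu<2s$
\begin{equation}\label{mu}
V_\nu(Rt)\le C_\mu R^\mu\,V_\nu(t)\qquad\text{for all }R\ge1,\ t>0.
\end{equation}
If $L$ is stable, then $V_\nu(t)=t_+^{\gamma(\nu)}/\Gamma(1+\gamma(\nu))$ and one can take $\mu=\gamma(\nu)$.

A modulus is a concave nondecreasing function $\omega$ with $\omega(0+)=0$. A $C^{1,\omega}$ domain is, in balls of a fixed radius, the epigraph of a function whose gradient has modulus $C\omega$. We denote by $\nu=\nu(z)$ the inward unit normal at $z\in\partial\Omega$. Our condition on the domain is
\begin{equation}\label{dini}
\int_0^1m_s(\omega(r))\,\frac{dr}r<\infty,\qquad\text{where}\quad
m_s(t):=\begin{cases}t^{2s}&\text{if }s<\frac12,\\ t\log(2+1/t)&\text{if }s=\frac12,\\ t&\text{if }s>\frac12.\end{cases}
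\end{equation}
For $C^{1,\alpha}$ domains the relevant exponent is
\[
\varepsilon_*:=\min\Big\{\alpha,\ \frac{2s\alpha}{1+\alpha}\Big\}.
\]

\begin{thm}\label{main}
Let $L\in\LL$ and let $\Omega$ be a $C^{1,\omega}$ domain with $\omega$ satisfying \eqref{dini}. Let $f\in L^\infty(\Omega\cap B_1)$, and let $u\in L^\infty(\R^n)\cap C(B_1)$ solve
\begin{equation}\label{eq}
Lu=f\ \text{ in }\Omega\cap B_1,\qquad u=0\ \text{ in }B_1\setminus\Omega.
\end{equation}
Set $C_0:=\|u\|_{L^\infty}+\|f\|_{L^\infty}$.
\begin{itemize}
\item[(a)] There is a continuous function $z\mapsto c_z$ on $\partial\Omega\cap B_{1/2}$, with $|c_z|\le CC_0$, such that
\begin{equation}\label{expansion}
\big|u(x)-c_zV_\nu\big((x-z)\cdot\nu\big)\big|\le C_0\,\varpi_\circ(|x-z|)\,V_\nu(|x-z|)\qquad\text{in }B_{1/4}(z).
\end{equation}
Here $\varpi_\circ(0+)=0$, and $C$ and $\varpi_\circ$ depend only on $n,s,\lambda,\Lambda,\Omega$.

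\item[(b)] If $f\ge0$, $u\ge0$ in $\R^n$, and $u>0$ in $\Omega\cap B_1$, then $c_z>0$.

\item[(c)] Let $\omega(r)=r^\alpha$ with $\alpha\in(0,1]$, and let \eqref{mu} hold for $\nu=\nu(z)$. Let $0<\varepsilon<2s-\mu$ and $\varepsilon\le\varepsilon_*$, the last inequality being strict if $\alpha=2s-1$. Then, in the cone $(x-z)\cdot\nu\ge\frac12|x-z|$, \eqref{expansion} holds with $\varpi_\circ(r)=Cr^\varepsilon$, where $C$ also depends on $\varepsilon,\mu,C_\mu$.

\item[(d)] If $K(dy)\le\Lambda|y|^{-n-2s}dy$, then for every $s$ one can replace $m_s(t)$ by $t$ in \eqref{dini}, and (c) holds whenever $\varepsilon\le\alpha$ and $0<\varepsilon<2s-\mu$.
\end{itemize}
\end{thm}

The closest earlier results are the following. For stable operators in $C^{1,\alpha}$ domains, (a) is \cite[Theorem 1.2]{DRSV}, with a small power as $\varpi_\circ$. For symmetric $L\in\LL$, where $V_\nu(t)\asymp t^s$, Grube and Ros-Oton \cite{GR} proved $C^s$ regularity, a Hopf lemma and a boundary Harnack principle when $\int_0^1\omega(r)^s\frac{dr}r<\infty$. Condition \eqref{dini} is strictly weaker for every $s$: if $\omega(r)=|\log r|^{-p}$ near $0$, it asks for $p>\max\{1,\frac1{2s}\}$ rather than $p>\frac1s$. Condition \eqref{dini} itself was introduced by Grube \cite{Gr}, who used it to prove $C^s$ regularity and a Hopf lemma for operators that are both symmetric and stable.

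For stable operators, part (c) leads to a H\"older estimate.

\begin{cor}\label{cor}
In Theorem \ref{main}, let $L$ be stable and let $\Omega$ be $C^{1,\alpha}$, with $\alpha\in(0,1)$. Let
\[
0<\varepsilon<\min\Big\{\varepsilon_*,\ 2s-\sup_{z\in\partial\Omega\cap B_1}\gamma(\nu(z))\Big\}.
\]
Then $\gamma(\nu(z))$ has an extension $\bar\gamma$ to $\overline\Omega\cap B_1$ which is H\"older continuous with exponent larger than $\varepsilon$, and for any such extension
\[
\|u/d^{\bar\gamma}\|_{C^\varepsilon(\overline\Omega\cap B_{1/2})}\le CC_0,
\]
with $C$ independent of $u$ and $f$. If $L=L^*$ and $\alpha\ne2s-1$, this also holds with $\bar\gamma\equiv s$ and $\varepsilon=\varepsilon_*$.
\end{cor}

The argument of \cite{DRSV} requires an exponent below $\alpha\gamma$, unless the kernel satisfies the bound in (d). For symmetric stable operators, $u/d^s\in C^{s-}$ was known in $C^{1,1}$ domains \cite{RS3}. For bounded kernels and $\alpha<s$, $u/d^s\in C^\alpha$ was known in $C^{1,\alpha}$ domains \cite{RS4}. The next theorem shows that the latter can fail for singular kernels, and that neither \eqref{dini} nor $\varepsilon_*$ can be improved.

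\begin{thm}\label{sharp}
Let $n\ge2$, $s\in(0,1)$, and $L=\sum_{i=1}^n(-\partial_i^2)^s$.
\begin{itemize}
\item[(a)] For every modulus $\omega$ violating \eqref{dini} there are a $C^{1,\omega}$ domain with $0\in\partial\Omega$ and a solution $u\in L^\infty(\R^n)\cap C(B_1)$ of \eqref{eq}, with $f$ bounded, such that $u/d^s$ is unbounded near $0$.
\item[(b)] For every $\alpha\in(0,1)$ there are a $C^{1,\alpha}$ domain and such a solution for which $u/d^s\notin C^\varepsilon(\overline\Omega\cap B_{1/2})$ for any $\varepsilon>\varepsilon_*$.
\end{itemize}
\end{thm}

Whether \eqref{dini} is necessary for $C^s$ regularity was asked in \cite[Section 1]{Gr}, and (a) answers this question. For symmetric stable kernels comparable to $|y|^{-n-2s}$, the classical Dini condition is the optimal one, by work of Cho and Song \cite{CS}.

\begin{rem}
The continuity of $u$ cannot be omitted in Theorem \ref{main}. If $n=1$, $s>\frac12$ and $K$ is supported in $(0,\infty)$, then $\chi_{(0,\infty)}$ solves $Lu=0$ in $(0,\infty)$. For stable operators with $\gamma\in(0,2s)\cap(2s-1,1)$ in $C^{1,\alpha}$ domains, bounded solutions are continuous by \cite[Section 4.4]{DRSV}.
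\end{rem}

\subsection{Integration by parts identities}

Let $V^*_\nu$ be the half space solution of $L^*$, and define
\[
M(\nu):=\exp\Big(\frac1\pi\int_\R\frac{\log|\psi(\tau\nu)|}{1+\tau^2}\,d\tau\Big),\qquad
\frac u{V_\nu(d)}(z):=\lim_{t\downarrow0}\frac{u(z+t\nu)}{V_\nu(t)}.
\]

\begin{thm}\label{ibp}
Let $L\in\LL$, and let $\Omega$ be a bounded domain which is either convex, or $C^{1,\omega}$ with $\omega$ satisfying \eqref{dini}. Let $u,v\in C(\R^n)$ vanish outside $\Omega$ and solve $Lu=f$ and $L^*v=g$ in $\Omega$, with $f,g\in L^\infty(\Omega)$. Then $u/V_\nu(d)$ and $v/V^*_\nu(d)$ exist a.e.\ on $\partial\Omega$ and are bounded, and for all $e\in S^{n-1}$
\begin{equation}\label{poh}
\int_\Omega\big(\partial_eu\,L^*v+Lu\,\partial_ev\big)\,dx=\int_{\partial\Omega}\frac u{V_\nu(d)}\,\frac v{V^*_\nu(d)}\,M(\nu)\,(\nu\cdot e)\,dz.
\end{equation}
The left hand side is an ordinary integral if $u,v\in W^{1,1}$, which is always the case for $s>\frac12$. In general it denotes the following limit, whose existence is part of the statement:
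\begin{equation}\label{lhs}
\lim_{r\downarrow0}\int_\Omega\Big(\frac{u(x+re)-u(x)}r\,g(x)+f(x)\,\frac{v(x)-v(x-re)}r\Big)dx.
\end{equation}
\end{thm}

For stable operators $M=\sqrt{\mathcal A^2+\mathcal B^2}$, and \eqref{poh} is the identity of \cite[Theorem 1.5]{DRSV}. It was proved there in $C^{1,\alpha}$ domains, with H\"older assumptions on $f$, $g$ and $K$ when $s\le\frac12$. The symmetric stable case goes back to \cite{RS2,RSV}. Grubb \cite{Gb2,Gb3} used factorizations of the symbol to treat smooth pseudodifferential operators. We do not prove \eqref{poh} in general Lipschitz domains; see \cite{CFR} for related square estimates there in the symmetric stable case.

\subsection{Ideas and organization of the paper}

Comparing $u$ with translated half space solutions in dyadic balls is a classical idea, used in the nonlocal setting in \cite{GR}. A translation by $h$ changes $V_\nu$ by about $V_\nu(h)$ in $L^\infty$, which is too much to reach \eqref{dini}. We instead measure the distance from $u$ to the band between two translates. This distance is a subsolution across $\partial\Omega$, and a local maximum principle lets us count the width of the band in a weaker norm. The proof of \eqref{poh} starts from difference quotients, as in \cite{RS2,DRSV}, but then treats $Lu$ and $L^*v$ as measures on $\R^n$. It needs no gradient estimates and no square root of $L$.

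Section \ref{sec2} collects basic facts, and Section \ref{sec3} contains the local maximum principle. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sec4}, Theorem \ref{sharp} in Section \ref{sec5}, and Theorem \ref{ibp} in Section \ref{sec6}.

\section{Basic properties}\label{sec2}

Constants depending only on $n,s,\lambda,\Lambda$ are called universal. The class $\LL$ is invariant under rotations, under taking adjoints, and under $L\mapsto L_r$, where $L_r[w(r\,\cdot)]=r^{2s}(Lw)(r\,\cdot)$. Averaging $\mathcal A$ over $B_{1/r}$ gives the first of the bounds
\[
K(\R^n\setminus B_r)\le Cr^{-2s},\qquad|b|+\int\min\{1,|y|^2\}\,K(dy)\le C,
\]
and the second follows from the first and \eqref{order}. In particular,
\[
\lambda t^{2s}\le\mathcal A(te)\le Ct^2r^{2-2s}+2K(\{|y\cdot e|\ge r\}).
\]
Taking for $t$ a small multiple of $1/r$ gives \eqref{twosided} for symmetric $K$. Splitting the integral in \eqref{L} at $|y|=1$, we also get
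\begin{equation}\label{symbolholder}
|\psi(\xi)-\psi(\xi')|\le C_p|\xi-\xi'|^p\qquad\text{for }|\xi|,|\xi'|\le1,\quad0<p<\min\{1,2s\},
\end{equation}
and, for $\varphi\in C^\infty_c(\R^n)$,
\begin{equation}\label{test}
\|L^*\varphi\|_{L^\infty}\le C_\varphi,\qquad\int_{\R^n\setminus B_R}|L^*\varphi|\le C_\varphi R^{-2s}.
\end{equation}
We only apply $L$ to Borel functions with $|w|\le C(1+|x|)^\beta$ for some $\beta\in[0,2s)$. By \eqref{test}, $Lw$ is then a distribution. The operator commutes with mollification, and is given by \eqref{L} on smooth functions.

\begin{lem}\label{kato}
Let $L\in\LL$, let $D$ be open, and let $F\ge0$ be a constant.
\begin{itemize}
\item[(a)] If $w\in C(D)$ and $Lw\le F$ in $D\cap\{w>0\}$, then $Lw_+\le F$ in $D$.
\item[(b)] If $D$ is bounded, $w$ is continuous near $\overline D$, $Lw\le0$ in $D$, and $w\le0$ in $D^c$, then $w\le0$.
\end{itemize}
\end{lem}

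\begin{proof}
(a) Let $G$ be smooth and convex, with $0\le G'\le1$ and $G=0$ on $(-\infty,t]$ for some $t>0$. Let $w_j$ be mollifications of $w$. On a compact subset of $D$, for large $j$, we have $Lw_j\le F$ wherever $w_j>t$. Hence $LG(w_j)\le G'(w_j)Lw_j\le F$ on that set. Let $j\to\infty$, and then let $G$ tend to the positive part.

(b) By (a), the compactly supported function $w_+$ satisfies $Lw_+\le0$ near $\overline D$. This also holds outside $\overline D$, where $w_+$ vanishes. A mollification $\tilde w$ of $w_+$ thus satisfies $L\tilde w\le0$ and $\int L\tilde w=0$. So $L\tilde w=0$, and $\tilde w=0$ by the Fourier transform.
\end{proof}

\begin{lem}\label{compact}
Every sequence in $\LL$ has a subsequence $L_m$ whose symbols converge locally uniformly to that of some $L\in\LL$. In this situation, if $w_m\to w$ a.e.\ and $|w_m|\le C(1+|x|)^\beta$ with $\beta<2s$, then $L_mw_m\to Lw$ as distributions.
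\end{lem}

\begin{proof}
A subsequence of the symbols converges, by \eqref{symbolholder} and scaling. The limit is a L\'evy symbol, and the L\'evy measures converge against bounded continuous functions vanishing near $0$; see \cite[Lemma 7.8 and Theorem 8.7]{Sat}. Thus \eqref{order} and \eqref{twosided} persist, and \eqref{order} excludes a Gaussian part. Finally, $L_m^*\varphi\to L^*\varphi$ uniformly by Fourier inversion, and we use \eqref{test}.
\end{proof}

Let $X_t$ be the L\'evy process with generator $-L$, and let $P_tw(x):=\mathbb E\,w(x+X_t)$.

\begin{lem}\label{heat}
Let $t>0$ and $\ell:=t^{1/2s}$. Then
\[
\|P_tw\|_{L^\infty}+\ell\|\nabla P_tw\|_{L^\infty}\le C\ell^{-n}\|w\|_{L^1},\qquad\|\nabla P_tw\|_{L^1}\le C\ell^{-1}\|w\|_{L^1}.
\]
If $w(x)=W(x_n)$, then $\|P_tw\|_{L^\infty}\le C\sup_I\frac1\ell\int_I|W|$, the supremum being over intervals of length $\ell$.
\end{lem}

\begin{proof}
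By scaling, $t=1$. We use the usual splitting into small and large jumps. The function $\psi_0(\xi):=\int_{B_1}(1-e^{i\xi\cdot y}+i\xi\cdot y)K(dy)$ satisfies $\operatorname{Re}\psi_0\ge\lambda|\xi|^{2s}-C$ and $|D^k\psi_0|\le C_k(1+|\xi|)$ for $k\ge1$. So $e^{-\psi_0}$ has universally bounded Schwartz seminorms. The law of $X_1$ is the convolution of the corresponding Schwartz density with a probability measure, and all the bounds follow.
\end{proof}

Let $T_\rho$ be the exit time of $X$ from $B_\rho$. Dynkin's formula, applied to a rescaled cutoff function, gives
\begin{equation}\label{exit}
\mathbb P(T_\rho\le t)\le Ct\rho^{-2s}.
\end{equation}

\section{Interior estimates}\label{sec3}

For singular kernels, subsolutions are not controlled by a weighted $L^1$ norm. We use instead
\[
\|w\|_*:=\int_0^1\big\|P_t|w|\big\|_{L^\infty}\,dt,\qquad\T(w):=\sum_{R=1,2,4,\dots}R^{-2s}\,\|w\chi_{B_R}\|_*.
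\]
Both are subadditive and monotone in $|w|$, and the first is translation invariant. Clearly,
\begin{equation}\label{T1}
\T(w)\le C\|w\|_*,\qquad\T(w\chi_{\R^n\setminus B_R})\le CR^{-2s}\|w\|_*.
\end{equation}
Since $\|P_t|w|\|_{L^\infty}$ is nonincreasing in $t$, it is at most $t^{-1}\|w\|_*$ for $t\le1$. By Lemma \ref{heat},
\begin{equation}\label{T2}
\|w\|_*\le\int_0^1\min\big\{\|w\|_{L^\infty},\,Ct^{-n/2s}\|w\|_{L^1}\big\}\,dt.
\end{equation}
If $w$ is supported in $B_R(y)$, then \eqref{exit} gives $\int_{B_{R+C}(y)}P_1|w|\ge\frac12\|w\|_{L^1}$, so that $\|w\|_{L^1}\le C_R\|w\|_*$. For $\varphi\in C^\infty_c(B_R)$ we have $|L^*\varphi(x)|\le C\chi_{B_{R+1}}(x)+\int_{|y|\ge1}|\varphi(x-y)|K(dy)$. Therefore, for every $w$,
\begin{equation}\label{T3}
\int_{B_R}|w|+\int_{\R^n}|w|\,|L^*\varphi|\le C_{R,\varphi}\,\T(w).
\end{equation}

\begin{prop}\label{interior}
Let $L\in\LL$, let $D$ be open and bounded, let $Q\subset D$ be compact, and let $w$ be continuous in $D$.
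\begin{itemize}
\item[(a)] If $w\ge0$ in $\R^n$ and $Lw\le F$ in $D$, with $F\ge0$ constant, then $\sup_Qw\le C(F+\T(w))$.
\item[(b)] If $|Lw|\le1$ in $D$ and $|w|\le(1+|x|)^\beta+Z$ in $\R^n$, with $\beta<2s$ and $\T(Z)\le1$, then
\[
|w(x)|\le C,\qquad|w(x)-w(x')|\le C|x-x'|^{\theta_0}+C\,\T(Z)\qquad\text{for }x,x'\in Q.
\]
\end{itemize}
Here $\theta_0:=\frac{2s}{n+1+2s}$, and $C$ depends only on $D,Q,\beta$ and universal constants.
\end{prop}

\begin{proof}
Mollification increases $\T$ by at most a constant factor. After shrinking $D$, we may therefore assume that $w$ is smooth in $\R^n$.

Let $B_{4\rho}(x_0)\subset D$ with $\rho\le1$. Let $\zeta\in C^\infty_c(B_{4\rho}(x_0))$ satisfy $0\le\zeta\le1$ and $\zeta=1$ in $B_{3\rho}(x_0)$. In $B_{2\rho}(x_0)$ we have
\[
|L(\zeta w)-Lw|\le J_w,\qquad\text{where}\quad J_w(x):=\chi_D(x)\int_{|y|\ge\rho}|w(x+y)|\,K(dy).
\]
By Minkowski's inequality,
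\[
\|J_w\|_*\le\int_{|y|\ge\rho}\|w\chi_{D+y}\|_*\,K(dy)\le C\rho^{-2s}\,\T(w).
\]
Suppose that $Lw\le F$ in $D$. Apply Dynkin's formula to $\zeta w$ at time $\min\{t,T_\rho\}$, and use \eqref{exit}. For $x\in B_\rho(x_0)$ and $t\le1$ this gives
\begin{equation}\label{mean}
w(x)\le P_t(\zeta w)(x)+Ct\rho^{-2s}\sup_{B_{4\rho}(x_0)}|w|+tF+\int_0^t\|P_\tau J_w\|_{L^\infty}\,d\tau.
\end{equation}

(a) Let $\rho(x):=c\dist(x,D^c)$, with $c\le\frac18$ so small that $\rho\le1$, and let $S:=\sup_D\rho^{2s}w<\infty$. Use \eqref{mean} with $x=x_0$, $\rho=\rho(x_0)$ and $t=\eta\rho^{2s}$. Since $P_t(\zeta w)\le Ct^{-1}\T(w)$, we get $S\le C\eta S+F+C\eta^{-1}\T(w)$. It remains to choose $\eta$ small.

(b) By (a) applied to $w_\pm$, $w$ is bounded near $Q$. Fix $\rho$ small and $x_0\in Q$. Since $J_w\le C+J_Z$, applying \eqref{mean} to $\pm w$ gives $|w-P_t(\zeta w)|\le Ct+C\T(Z)$ in $B_\rho(x_0)$. Moreover, $|\nabla P_t(\zeta w)|\le Ct^{-(n+1)/2s}$. Take $t=|x-x'|^{\theta_0}$.
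\end{proof}

\section{Boundary regularity}\label{sec4}

\subsection{The one-dimensional solution}

On functions of $x\cdot\nu$, $L$ acts as the one-dimensional L\'evy operator $L^\nu$ with symbol $\psi(\tau\nu)$. We recall two classical facts; see \cite[Chapters III and VI]{Ber}.

First, the Wiener--Hopf factorization states that
\begin{equation}\label{WH}
\psi(\tau\nu)=M\,\kappa(i\tau)\,\kappa^*(-i\tau)\qquad\text{for }\tau\in\R,
\end{equation}
where $M>0$ and $\kappa,\kappa^*$ are the Laplace exponents of the descending and ascending ladder heights of $X\cdot\nu$. Thus $\kappa(z)=q+\mathsf dz+\int_0^\infty(1-e^{-zy})\Pi(dy)$, with $q,\mathsf d,\Pi\ge0$, and likewise for $\kappa^*$. We normalize $\kappa(1)=\kappa^*(1)=1$.

Second, $1/\kappa$ is the Laplace transform of a measure $U\ge0$ on $[0,\infty)$, and $U([t,t+r])\le U([0,r])$ for all $t\in\R$ and $r\ge0$.

We set $V(t)=V_\nu(t):=U([0,t])$. Passing to $L^*$ exchanges $\kappa$ and $\kappa^*$, and defines $V^*$. For stable operators, $\kappa(z)=z^\gamma$ and $\kappa^*(z)=z^{\gamma^*}$; see \cite[Chapter VIII]{Ber}. The harmonicity of $V$ goes back to Silverstein \cite{Sil}, its use as a barrier appears in \cite{BGR}, and \eqref{vigon} below is Vigon's identity \cite{Vig}. We derive what we need.

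\begin{prop}\label{profile}
We have $M=M(\nu)$. The function $V$ is continuous and nondecreasing, $V(0)=0$, and $\int_0^\infty e^{-t}V=1$. Moreover, with universal constants $C$ and $\delta>0$:
\begin{itemize}
\item[(a)] For $t\in\R$, $r>0$ and $R\ge1$, we have $V(t+r)\le V(t)+V(r)$ and
\[
V(1)\asymp1,\qquad V(r)V^*(r)\asymp r^{2s},\qquad C^{-1}R^\delta\le\frac{V(Rr)}{V(r)}\le CR^{2s-\delta}.
\]
\item[(b)] $-L^\nu V$ is a nonnegative Radon measure supported in $(-\infty,0]$, and
\begin{equation}\label{flat}
-\int_\R V^*(t+h)\,d(L^\nu V)(t)=M(\nu)\,h_+\qquad\text{for all }h\in\R.
\end{equation}
\item[(c)] There is $\phi\in C(\R)$ with $0\le\phi\le V$ and $L^\nu\phi=M(\nu)e^{-t}$ in $(0,\infty)$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1.} The function $\kappa$ is holomorphic with positive real part in $\{\operatorname{Re}z>0\}$. It is therefore outer, that is, $\log|\kappa|$ is the Poisson integral of its boundary values \cite[Chapter II]{Gar}. The same holds for $\kappa^*$, so for $p>0$
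\[
\log\big(M\kappa(p)\kappa^*(p)\big)=\frac1\pi\int_\R\frac{\log|\psi(p\tau\nu)|}{1+\tau^2}\,d\tau.
\]
Hence $M=M(\nu)\in[\lambda,\Lambda]$ and $\kappa(p)\kappa^*(p)\asymp p^{2s}$. Since $V$ is monotone and subadditive, $1/\kappa(p)=\int_0^\infty e^{-t}V(t/p)\,dt\asymp V(1/p)$. This gives the normalization, $V(1)\asymp1$, and $V(r)V^*(r)\asymp r^{2s}$.

\step2 Define
\begin{align*}
\D w(t)&:=qw(t)+\mathsf dw'(t)+\int_0^\infty\big(w(t)-w(t-y)\big)\Pi(dy),\\
\D^*w(t)&:=q^*w(t)-\mathsf d^*w'(t)+\int_0^\infty\big(w(t)-w(t+y)\big)\Pi^*(dy).
\end{align*}
By \eqref{WH}, $L^\nu=M\D^*\D$ on $C^\infty_c$. By approximation, this holds on bounded smooth functions with bounded derivatives. If $\varphi\in C^\infty_c(\R)$, then $U*\varphi$ is such a function, and $\D(U*\varphi)=\varphi$ by the Laplace transform. Thus
\begin{equation}\label{LU}
L^\nu(U*\varphi)=M\,\D^*\varphi.
\end{equation}
Take $0\le\varphi\in C^\infty_c(0,\infty)$, evaluate at $-t<0$, and let $\varphi\uparrow\chi_{(0,\infty)}$. We find
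\begin{equation}\label{vigon}
\int_{[0,\infty)}K(\{y\cdot\nu>t+\tau\})\,U(d\tau)=M\,\Pi^*((t,\infty)).
\end{equation}

Let $s\le\frac12$. By \eqref{twosided} and Fubini's theorem, the left hand side is at least $cI(t)$, where $I(t):=\int_t^\infty V(\tau)\tau^{-1-2s}d\tau$. The right hand side is at most $C\kappa^*(1/t)\le Ct^{-2s}V(t)$. Therefore
\[
\tfrac1{2s}\,t^{-2s}V(t)\le I(t)\le Ct^{-2s}V(t).
\]
As $t^{-2s}V(t)=-tI'(t)$ a.e., the function $t^\delta I(t)$ is nonincreasing for $\delta=1/C$. This gives $V(Rr)\le CR^{2s-\delta}V(r)$. For $s>\frac12$, the same bound with $\delta=2s-1$ follows from subadditivity.

The bound also holds for $V^*$, and Step 1 turns it into the lower bound for $V$. This proves (a). In particular $V(0+)=0$, so $V$ is continuous by subadditivity. Since $V$ and $V^*$ are unbounded, $q=q^*=0$.

\step3 By (a), we may pass to the limit in \eqref{LU}, as distributions, when $\varphi$ increases to $e^{-t}\chi_{(0,\infty)}$ or to $\chi_{(0,\infty)}$. The first choice gives (c), with $\phi:=U*(e^{-t}\chi_{(0,\infty)})$. The second shows that $-L^\nu V/M$ is the reflection of the measure $N:=\mathsf d^*\delta_0+\Pi^*((t,\infty))\chi_{(0,\infty)}dt$. The Laplace transforms of $N$ and $V^*$ are $\kappa^*(z)/z$ and $1/(z\kappa^*(z))$. Hence $V^**N(h)=h_+$, which is \eqref{flat}.
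\end{proof}

In the rest of this section $\nu=e_n$. The half space solution of $L_r$ is $\kappa(1/r)V(r\,\cdot)$, which differs from $V(r\,\cdot)/V(r)$ by a factor comparable to $1$.

Fix $\mu<2s$ as in \eqref{mu}; constants may now depend on $\mu$ and $C_\mu$. Put $\theta:=1$ if $s\ge\frac12$. If $s<\frac12$, decrease $\delta$ so that $2s+\delta<1$, and put $\theta:=2s+\delta$. Define
\[
W_h(t):=V(t+h)-V(t-h),\qquad\Psi(h):=\begin{cases}h^\theta&\text{if }0\le h\le1,\\ h^\mu&\text{if }h\ge1.\end{cases}
\]
Subadditivity and Fubini's theorem give, for every interval $I$,
\begin{equation}\label{Wbasic}
0\le W_h\le V(2h),\qquad\int_IW_h\le2h\,V(|I|+2h).
\end{equation}

\begin{lem}\label{width}
We have $\|W_h(x_n)\|_*\le C\Psi(h)$, and $W_h(t)\le CV(r)\Psi(h/r)$ for $t\ge r>0$.
\end{lem}

\begin{proof}
By scaling, we take $r=1$. If $h\ge\frac14$, both bounds follow from $W_h\le V(2h)$. If $h<\frac14$, Lemma \ref{heat} and \eqref{Wbasic} give
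\[
\|W_h\|_*\le Ch^{2s+\delta}+Ch\int_h^1\ell^{\,2s+\delta-2}\,d\ell\le Ch^\theta.
\]
For $t\ge1$, the function $w=W_h(t+x_n)$ solves $Lw=0$ in $B_{1/2}$. So $W_h(t)\le C\|W_h\|_*$, by Proposition \ref{interior}(a).
\end{proof}

\subsection{Liouville theorem in the half space}

\begin{lem}\label{decay}
Let $0\le w\le(1+|x|)^\beta$, with $\beta\in[0,2s)$. If $Lw\le0$ in $\R^n$ and $w=0$ a.e.\ in $\{x_n<0\}$, then $w\le C(x_n)_+^\delta(1+|x|)^{\beta-\delta}$ a.e.
\end{lem}

\begin{proof}
By scaling, it suffices to prove this in $B_1$. Let $\zeta\ge0$ be smooth, equal to $0$ in $B_1$ and to $(2+|x|)^\beta$ outside $B_2$. For $A$ large, $A\phi(x_n+t)+\zeta$ is a supersolution in $B_2\cap\{x_n>-t\}$ for all $t\in(0,1)$. By Lemma \ref{kato}(b), it lies above the mollification of $w$ at scale $t$. Let $t\to0$, and use $\phi\le V$.
\end{proof}

For symmetric operators, the next result is proved in \cite{GR}, also through a Wiener--Hopf factorization. The reduction to one variable follows \cite{RS3}.

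\begin{thm}\label{liouville}
Let $v\in C(\R^n)$ satisfy $Lv=0$ in $\{x_n>0\}$, $v=0$ in $\{x_n\le0\}$, and $|v|\le C(1+|x|)^\beta$ with $\beta\in[0,2s)$. Then $v=cV(x_n)$ for some $c\in\R$.
\end{thm}

\begin{proof}
\textbf{Step 1.} Suppose that $v=w(x_n)$. For $h>0$, the difference $\Delta_hw:=w(\cdot+h)-w$ solves the equation in $(0,\infty)$ and vanishes near $-\infty$. By Proposition \ref{interior}(b), rescaled, taking a difference lowers a nonnegative growth exponent by $\theta_0$. So there is $k$ such that $\Delta_h^kw\to0$ at $+\infty$, for every $h>0$.

Let $\varphi\in C^\infty_c(-\infty,0)$ and $p:=\D(\varphi*\Delta_h^kw)$. Then $p\to0$ at $+\infty$, and $\D^*p=0$ in $[0,\infty)$. We claim that $p=0$ in $[0,\infty)$. If $\Pi^*=0$, this is because $p'=0$ there. If $\Pi^*\ne0$ and $p$ had a positive maximum on $[0,\infty)$, then $\D^*p$ would be positive at the largest maximum point. The same applies to $-p$, and the claim follows.

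Hence the distribution $\D w$, which is supported in $[0,\infty)$, satisfies $\Delta_h^k\D w=0$ in $(0,\infty)$. Dividing by $h^k$ and letting $h\to0$, we see that $(\D w)^{(k)}$ is supported at the origin. So $z^k\kappa(z)\widetilde w(z)$ is a polynomial, where $\widetilde w$ is the Laplace transform of $w$.

As $z\to+\infty$ we have $\kappa(z)\le z$ and $\widetilde w(z)=o(1/z)$, so $\kappa\widetilde w\to0$. As $z\downarrow0$ we have $\kappa(z)\le Cz^{2s}/\kappa^*(z)\le Cz^{2s-1}$ and $\widetilde w(z)=O(z^{-1-\beta})$, so $\kappa\widetilde w=o(z^{-2})$. Thus $\kappa\widetilde w=c/z$, that is, $w=cV$.

\step2 In general, $L|v|\le0$ in $\R^n$ by Lemma \ref{kato}(a). Let $\delta':=\min\{\delta,\theta_0\}$. If $x\in B_2$ and $\rho=x_n>0$, Lemma \ref{decay} gives $|v(x+\rho y)|\le C\rho^{\delta'}(1+|y|)^{\max\{\beta,\delta'\}}$. By Proposition \ref{interior}(b), $[v]_{C^{\delta'}(B_{\rho/2}(x))}\le C$, and hence $[v]_{C^{\delta'}(B_1)}\le C$. By scaling,
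\[
[v]_{C^{\delta'}(B_R)}\le CR^{\beta-\delta'}\qquad\text{for }R\ge1.
\]
If $\beta<\delta'$, this forces $v=0$. Otherwise we use induction on $\lfloor\beta/\delta'\rfloor$. For $\xi\perp e_n$, the difference $v(\cdot+\xi)-v$ is a solution with growth exponent $\beta-\delta'$, so it equals $c(\xi)V(x_n)$. The function $c(\xi)$ is additive and continuous, hence linear. Evaluating at $Re_n$, with $R\xi$ in place of $\xi$, gives $|c(\xi)|\,RV(R)\le CR^\beta$. But $RV(R)\ge cR^{2s}$, since $V^*(R)\le CR$. So $c(\xi)=0$, and Step 1 applies.
\end{proof}

\begin{rem}\label{Vcont}
If $L_m\to L$ as in Lemma \ref{compact}, the half space solutions $V_m$ converge to $V$ locally uniformly. Indeed, they are equicontinuous and have uniform growth by Proposition \ref{profile}(a), and Theorem \ref{liouville} identifies every limit. Applying this to rotations of $L$, we see that $V_\nu(t)$ is continuous in $\nu$.
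\end{rem}

\subsection{Improvement at one scale}

In this subsection and the next we normalize $V(1)=1$. We say that $\Omega$ is \emph{$h$-flat in $B_R$} if
\[
B_R\cap\{x_n>h\}\subset\Omega\cap B_R\subset\{x_n>-h\}.
\]
Given $u\in C(\R^n)$, $a\in\R$ and $h\ge0$, set
\[
g_{a,h}(x):=\min_{|t|\le h}|u(x)-aV(x_n+t)|,
\]
so that
\begin{equation}\label{gap}
g_{a,h}\le|u-aV(x_n)|\le g_{a,h}+|a|\,W_h(x_n).
\end{equation}

\begin{lem}\label{gapsub}
Let $\Omega$ be $h$-flat in $B_R$. If $|Lu|\le F$ in $\Omega\cap B_R$ and $u=0$ in $B_R\setminus\Omega$, then $Lg_{a,h}\le2F$ in all of $B_R$.
\end{lem}

\begin{proof}
Changing the sign of $u$ if necessary, let $a\ge0$. Then
\[
g_{a,h}=\big(u-aV(x_n+h)\big)_++\big(aV(x_n-h)-u\big)_+.
\]
Both terms vanish in $B_R\setminus\Omega$. In $\Omega\cap B_R$ we have $L[V(x_n+h)]=0$ and $L[V(x_n-h)]\le0$. Apply Lemma \ref{kato}(a) to each term.
\end{proof}

\begin{lem}\label{improve}
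Given $\beta\in[0,2s)$ and $\eta>0$, there is $\eta_0>0$, a negative power of $2$, with the following property. Let $L\in\LL$, and let $\Omega$ be $h_0$-flat in $B_2$ and $h_1$-flat in $B_{1/\eta_0}$. Let $u\in C(\R^n)$ be bounded, with $|Lu|\le\eta_0$ in $\Omega\cap B_{1/\eta_0}$ and $u=0$ in $B_{1/\eta_0}\setminus\Omega$. Assume that
\[
|u-aV(x_n)|\le(1+|x|)^\beta+Z\ \text{ in }\R^n,\qquad\T(Z)\le\eta_0,\qquad(1+|a|)h_1\le\eta_0,
\]
for some $a\in\R$ and $Z\ge0$. Then $g_{a',h_0}\le\eta$ in $B_1$ for some $a'\in\R$.
\end{lem}

\begin{proof}
Suppose that there are counterexamples, indexed by $m$, with $\eta_0=2^{-m}$. We pass to subsequences without comment. We may assume that $L_m\to L$ and $V_m\to V$, and by \eqref{T3} that $Z_m\to0$ a.e.

Let $v_m:=u_m-a_mV_m(x_n)$. On any compact subset of $\{x_n>0\}$ we have $|L_mv_m|\le2^{-m}$ for large $m$. By Proposition \ref{interior}(b), $v_m$ converges locally uniformly in $\{x_n>0\}$ to some $v$. On compact subsets of $\{x_n<0\}$, $v_m$ eventually vanishes, and we put $v:=0$ in $\{x_n\le0\}$. Then $v_m\to v$ a.e., and $|v|\le(1+|x|)^\beta$.

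Let $\bar v_m$ be the truncation of $v_m$ at the levels $\pm(1+|x|)^\beta$. Then $\bar v_m\to v$ a.e.\ and $|v_m-\bar v_m|\le Z_m$. By Lemma \ref{compact} and \eqref{T3}, $L_mv_m\to Lv$ as distributions. Thus $Lv=0$ in $\{x_n>0\}$.

Next let $g_m:=g_{a_m,h_{1,m}}$. Since $|a_m|h_{1,m}\to0$, \eqref{gap} and \eqref{Wbasic} show that $0\le|v_m|-g_m\to0$ in $L^1_{\rm loc}$. So $g_m\to|v|$ a.e., and the same truncation gives $L_mg_m\to L|v|$. By Lemma \ref{gapsub}, $L|v|\le0$ in $\R^n$. Lemma \ref{decay} now shows that $v$ is continuous in $\R^n$, and Theorem \ref{liouville} gives $v=cV(x_n)$.

By \eqref{T2} and dominated convergence,
\[
\T(v_m-cV_m)\le\T(Z_m)+\T(\bar v_m-cV_m)\longrightarrow0,
\]
where $\T$ is computed with $L_m$. The function $\tilde g_m:=g_{a_m+c,\,h_{0,m}}$ satisfies $0\le\tilde g_m\le|v_m-cV_m|$ in $\R^n$ and $L_m\tilde g_m\le2^{1-m}$ in $B_2$. By Proposition \ref{interior}(a), $\tilde g_m\to0$ uniformly in $B_1$, a contradiction.
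\end{proof}

\subsection{Expansion at a boundary point}

In this subsection $r$, $\rho$ and $R$ are integer powers of $2$. Let $\omega\colon(0,1]\to[0,\frac14]$ be nondecreasing and satisfy \eqref{dini}, and put $h(r):=r\omega(r)$. Fix $\beta\in(\mu,2s)$. For $r\le1$ define
\begin{gather*}
\sigma(r):=\sum_{r\le\rho\le1}\Big(\frac r\rho\Big)^{2s}\Psi\Big(\frac{h(\rho)}r\Big),\\
\bar\sigma(r):=r^{\beta-\mu}+\max_{r\le\rho\le1}\Big(\frac r\rho\Big)^{\beta-\mu}\sigma(\rho),\qquad\varpi(r):=\sum_{\rho\le r}\bar\sigma(\rho).
\end{gather*}
This is where \eqref{dini} enters. For fixed $\rho$, writing $t=r/\rho$ and $w=\omega(\rho)$,
\[
\sum_{r\le\rho}\Big(\frac r\rho\Big)^{2s}\Psi\Big(\frac{h(\rho)}r\Big)=w^\mu\sum_{t\le w}t^{2s-\mu}+w^\theta\sum_{w<t\le1}t^{2s-\theta}\le C\,m_s(w).
\]
Hence $\sigma$ and $\bar\sigma$ are summable, and $\varpi(r)\to0$ as $r\to0$. Note also that $\Psi(\omega(r))\le\sigma(r)\le\varpi(r)$.

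\begin{prop}\label{pointwise}
Let $\Omega$ be an open set which is $h(r)$-flat in $B_{2r}$ for all $r\le1$. Let $u\in C(\R^n)$ satisfy $|u|\le1$ in $\R^n$, $|Lu|\le1$ in $\Omega\cap B_2$, and $u=0$ in $B_2\setminus\Omega$. Then there is $c\in\R$, with $|c|\le C$, such that
\begin{equation}\label{band}
|u-cV(x_n)|\le C\varpi(r)V(r)+CW_{h(r)}(x_n)\qquad\text{in }B_r,\text{ for all }r\le1.
\end{equation}
The constant $C$ depends only on $\omega,\beta,\mu,C_\mu$ and universal constants. If $c=0$, then $u(x)=O(|x|^\beta)$.
\end{prop}

\begin{proof}
For $r\le1$ let
\[
E(r):=\min_{a\in\R}\ \sup_{B_r}\,g_{a,h(r)},
\]
and let $a(r)$ be a minimizer. Taking $a=0$ shows that $E(r)\le1$. Evaluating at $\frac r2e_n$ shows that a minimizer exists, and that $|a(r)|V(r/4)\le2$. For $r>1$ put $E(r):=1$ and $a(r)=h(r)=\sigma(r):=0$. Define
\[
G(r):=E(r)+|a(r)|V(r)\sigma(r),\qquad N(r):=\max_{\rho\ge r}\rho^{-\beta}G(\rho).
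\]

\step1 By \eqref{gap} and Lemma \ref{width}, $|u(\frac r2e_n)-a(\rho)V(\frac r2)|\le CG(\rho)$ for $\rho=r$ and $\rho=2r$. Hence
\begin{equation}\label{incr}
|a(r)-a(2r)|\le C\,\frac{r^\beta N(r)}{V(r)}.
\end{equation}
Summing, and using \eqref{mu} and $\beta>\mu$, we get $|a(r)-a(\rho)|V(\rho)\le C\rho^\beta N(r)$ for $\rho\ge r$. In $B_\rho$ we have $g_{a(r),h(\rho)}\le E(\rho)+|a(r)-a(\rho)|V(2\rho)$. By \eqref{gap},
\begin{equation}\label{growth}
|u-a(r)V(x_n)|\le C\rho^\beta N(r)+|a(r)|\,W_{h(\rho)}(x_n)\qquad\text{in }B_\rho,\text{ for all }\rho\ge r.
\end{equation}

\step2 We claim that, for $r\le1$,
\begin{equation}\label{Nbound}
N(r)\le C\Big(1+\max_{r\le\rho\le1}\rho^{-\beta}|a(\rho)|V(\rho)\sigma(\rho)\Big).
\end{equation}
With $C_1$ and $C_2$ to be chosen, set
\begin{gather*}
S:=C_1r^\beta N(r)+C_2\big(r^{2s}+|a(r)|V(r)\sigma(r)\big),\\
\tilde u:=\frac{u(r\,\cdot)}S,\qquad\tilde V:=\frac{V(r\,\cdot)}{V(r)},\qquad\tilde a:=\frac{a(r)V(r)}S.
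\end{gather*}
We work with the operator $L_r$, and write $\tilde W_h$ for the increments of $\tilde V$. Let $A_1:=B_1$ and $A_R:=B_R\setminus B_{R/2}$ for $R\ge2$. By \eqref{growth}, we can fix $C_1$ so that, whatever the value of $C_2$,
\[
|\tilde u-\tilde a\tilde V(x_n)|\le(1+|x|)^\beta+Z,\qquad Z:=|\tilde a|\sum_{1\le R\le1/r}\tilde W_{h(Rr)/r}(x_n)\,\chi_{A_R}.
\]
By \eqref{T1} and Lemma \ref{width}, $\T(Z)\le C|\tilde a|\sigma(r)\le C/C_2$.

Let $\eta_0$ be given by Lemma \ref{improve} for $\eta=1/(2C_1)$, and let $r\le\eta_0$. The set $\Omega/r$ is $\omega(r)$-flat in $B_2$ and $h_1$-flat in $B_{1/\eta_0}$, where $h_1:=h(r/\eta_0)/r$. There is $r_0$ such that $h_1\le\eta_0/2$ for $r\le r_0$. For these $r$ we have $h_1\le\Psi(h_1)\le\eta_0^{-2s}\sigma(r)$, so $|\tilde a|h_1\le\eta_0^{-2s}/C_2$. Also $|L_r\tilde u|\le1/C_2$ in $(\Omega/r)\cap B_{1/\eta_0}$.

Thus, for $C_2$ large, Lemma \ref{improve} applies and gives $E(r)\le S/(2C_1)$. Consequently
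\[
G(r)\le\tfrac12r^\beta N(r)+C\big(r^{2s}+|a(r)|V(r)\sigma(r)\big)\qquad\text{for }r\le r_0.
\]
For $r>r_0$ we have $r^{-\beta}G(r)\le C$. Taking the maximum over scales and absorbing $\frac12N(r)$ proves \eqref{Nbound}.

\step3 Let $A(r):=\max_{\rho\ge r}|a(\rho)|$. By \eqref{incr}, \eqref{Nbound} and \eqref{mu},
\[
|a(r)-a(2r)|+\frac{E(r)}{V(r)}\le C_3\,\bar\sigma(r)\big(1+A(r)\big).
\]
Choose $r_1$ with $C_3\varpi(r_1)\le\frac12$. Summing gives $A(r)\le A(r_1)+\frac12(1+A(r))$, so $A\le C$. Therefore $a(r)$ has a limit $c$ as $r\to0$, and $|a(r)-c|+E(r)/V(r)\le C\varpi(r)$. Now \eqref{band} follows from \eqref{gap}.

\step4 Assume that $c=0$. Let $\bar A(r):=\sup_{\rho\le r}|a(\rho)|$ and $B(r):=r^{-\beta}V(r)\bar A(r)$. Sum \eqref{incr} over the scales below $r$, and split the maximum in \eqref{Nbound} at $r$. This gives
\[
\bar A(r)\le C\frac{r^\beta}{V(r)}\Big(1+\max_{r\le\rho\le1}\sigma(\rho)B(\rho)\Big)+C\varpi(r)\bar A(r).
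\]
For small $r$ we deduce that $B(r)\le C(1+\max_{r\le\rho\le1}\sigma(\rho)B(\rho))$. Since $\sigma(\rho)\to0$, $B$ is bounded. By \eqref{Nbound}, so is $N$. Hence $|u|\le E(r)+|a(r)|V(2r)\le Cr^\beta$ in $B_r$.
\end{proof}

\subsection{A subsolution in a cone}

The following barrier is in the spirit of those in \cite{RS4}.

\begin{lem}\label{cone}
There are universal $\beta_0\in(0,2s)$ and $\eta,c>0$ such that $\Phi:=(x_n-\eta|x|)_+^{\beta_0}$ satisfies $L\Phi\le-c|x|^{\beta_0-2s}$ in $\mathcal C:=\{x_n>\eta|x|\}$.
\end{lem}

\begin{proof}
Let $\Phi_0(y):=(1+y_n)_+^{\beta_0}$. We first choose $\beta_0$ so that $L\Phi_0(0)\le-2c$ for all $L\in\LL$. If $s\le\frac12$, then \eqref{twosided} gives
\[
L\Phi_0(0)\le C-\int_{\{y_n\ge1\}}y_n^{\beta_0}K(dy)\le C-\frac{\lambda\beta_0}{2s-\beta_0},
\]
and we take $\beta_0$ close to $2s$. If $s>\frac12$, then $\nabla\psi(0)=0$, which means that $b=\int_{|y|\ge1}y\,K(dy)$. For $\beta_0\in(1,2s)$, convexity gives
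\[
L\Phi_0(0)=\int\big(1+\beta_0y_n-(1+y_n)_+^{\beta_0}\big)K(dy)\le-c'\int(1-\cos y_n)K(dy)\le-c'\lambda.
\]

Now let $x_n-\eta|x|=1$, so that $|x|\ge1$. As $\eta\to0$, we have $\Phi(x+\cdot)\to\Phi_0$ in $C^2(B_{1/2})$ and locally uniformly, and $\Phi(x+y)\le C(1+|y|)^{\beta_0}$, all uniformly in $x$. So $L\Phi(x)\le-c$ for small $\eta$, and the lemma follows by scaling.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
Multiply $u$ by a cutoff in $C^\infty_c(B_1)$ equal to $1$ in $B_{7/8}$. This makes $u$ continuous in $\R^n$, and changes $f$ in $B_{3/4}$ by at most $CC_0$. Move $z$ to $0$ and $\nu$ to $e_n$, dilate by a fixed factor, and divide by $CC_0$. We are then in the setting of Proposition \ref{pointwise}, with a modulus bounded by $\min\{\frac14,C\omega\}$.

(a) Take $\mu=2s-\delta$. Since $W_{h(r)}\le V(2h(r))\le C\omega(r)^\delta V(r)$, \eqref{band} gives \eqref{expansion}. By Remark \ref{Vcont}, the functions $z\mapsto u(z+t\nu(z))/V_{\nu(z)}(t)$ are continuous. They converge uniformly to $c_z$ as $t\to0$.

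(b) Here we use the original $u$, without the cutoff. Take $r_1$ small enough that $\overline{\mathcal C}\cap\overline B_{r_1}\setminus\{0\}\subset\Omega$, and take $0\le\zeta\in C^\infty_c(B_{r_1})$ equal to $1$ near $0$. By Lemma \ref{cone}, $L(\zeta\Phi)\le0$ in $\mathcal C\cap B_{r_2}$ for some $r_2>0$. Outside this set $u\ge c\zeta\Phi$ for some $c>0$, by the positivity and continuity of $u$. Lemma \ref{kato}(b) gives $u(te_n)\ge c't^{\beta_0}$ for small $t$. If $c_z$ were $0$, this would contradict Proposition \ref{pointwise} with $\beta>\beta_0$.

(c) The terms $(r/\rho)^{2s}\Psi(\rho^{1+\alpha}/r)$ form two geometric progressions in $\rho$, which meet at $\rho=r^{1/(1+\alpha)}$. Their values at $\rho=r$, $\rho=r^{1/(1+\alpha)}$ and $\rho=1$ are
\[
r^{\alpha\theta},\qquad r^{\frac{2s\alpha}{1+\alpha}},\qquad r^{2s-\mu}.
\]
If $s\le\frac12$, then $\alpha\theta>\frac{2s\alpha}{1+\alpha}$. If $s>\frac12$, then $\theta=1$, and the first progression is constant only when $\alpha=2s-1$. The second is constant only when $\frac{2s\alpha}{1+\alpha}=2s-\mu$, which exceeds $\varepsilon$. Hence $\sigma(r)\le Cr^\varepsilon$. Choosing $\beta>\mu+\varepsilon$, we get $\varpi(r)\le Cr^\varepsilon$. Finally, $W_{h(r)}(x_n)\le CV(r)\sigma(r)$ for $x_n\ge r/4$, by Lemma \ref{width}, and we conclude by \eqref{band}.

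(d) We repeat the proof with
\[
\T(w):=\int_{\R^n}\frac{|w|\,dx}{(1+|x|)^{n+2s}},\qquad\theta:=1,\qquad\sigma(r):=\sum_{r\le\rho\le1}\Big(\frac r\rho\Big)^{2s-\mu}\omega(\rho).
\]
Estimate \eqref{T3} is now immediate. In \eqref{mean} we have $J_w\le C\rho^{-n-2s}\T(w)$ and $P_t(\zeta w)\le Ct^{-n/2s}\T(w)$, so Proposition \ref{interior} follows as before, with $S:=\sup_D\rho^nw$. The proof of Lemma \ref{improve} is unchanged. By \eqref{Wbasic},
\[
\T\big(W_h(t+x_n)\big)\le Ch\quad\text{for }h\le1,\qquad\T(W_h\chi_{A_R})\le CR^{\mu-2s}\,\frac hR\quad\text{for }h\le R.
\]
The first bound gives the pointwise estimate of Lemma \ref{width} with $\theta=1$. The second gives $\T(Z)\le C|\tilde a|\sigma(r)$ in Step 2 of Proposition \ref{pointwise}. The other properties of $\sigma$ used there are $\omega(r)\le\sigma(r)$, $h_1\le C_{\eta_0}\sigma(r)$, and summability, and these hold when $\int_0^1\omega(r)\frac{dr}r<\infty$. If $\omega(r)\le Cr^\alpha$, then $\sigma(r)\le Cr^\varepsilon$ for $\varepsilon\le\alpha$ and $\varepsilon<2s-\mu$.
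\end{proof}

For the corollary we use the interior estimate of \cite[Theorem 1.1(a)]{DRSV}: if $L$ is stable and $\varepsilon<\min\{1,2s\}$, then
\begin{equation}\label{DRSVint}
\|w\|_{C^\varepsilon(B_{1/2})}\le C\big(\|w\|_{L^\infty(\R^n)}+\|Lw\|_{L^\infty(B_1)}\big).
\end{equation}
It extends from integrable kernels to measures, by mollifying $w$ and approximating the kernel on the sphere.

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{symbolholder}, $\gamma(\nu(z))$ is H\"older continuous with every exponent below $\alpha\min\{1,2s\}$. This number is at least $\varepsilon_*$, so $\bar\gamma$ exists.

Let $C_0=1$. Since $\Omega$ is Lipschitz, it suffices to bound the $C^\varepsilon$ norm of $u/d^{\bar\gamma}$ on the balls $B_{r/8}(x_0)$, where $r=d(x_0)$, uniformly in $x_0$. By \eqref{DRSVint}, we may assume that $r$ is small. Choose coordinates in which a nearest boundary point is $0$ and $x_0=re_n$, and write $\gamma=\gamma(e_n)$. By \eqref{band} with $\mu=\gamma$, there is $|c|\le C$ such that $w:=u-c(x_n)_+^\gamma$ satisfies
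\[
|w(x)|\le C|x|^{\gamma+\varepsilon}+CW_{C|x|^{1+\alpha}}(x_n)\,\chi_{B_1}(x)\qquad\text{in }\R^n.
\]
The case $\varepsilon=\varepsilon_*$ of the statement is included, because $\varepsilon_*<s$. By Lemma \ref{width}, $w_1:=w\chi_{B_{r/2}(x_0)}$ is bounded by $Cr^{\gamma+\varepsilon}$.

In polar coordinates, $K=t^{-1-2s}dt\,k(d\vartheta)$ with $k$ a finite measure. Let $x\in B_{r/4}(x_0)$ and $\rho\ge r/4$. The interval $\{x_n+t\vartheta_n:\rho\le t\le2\rho\}$ either lies in $[r/4,\infty)$ or has length at least $r/4$. By Lemma \ref{width} in the first case and \eqref{Wbasic} in the second, the average of $W_h$ over it is at most $Cr^\gamma\Psi(h/r)$. Summing over dyadic $\rho$, as in the proof of Theorem \ref{main}(c),
\[
|Lw_1(x)|\le C+\int_{|y|\ge r/4}|w(x+y)|\,K(dy)\le Cr^{\gamma+\varepsilon-2s}.
\]
So \eqref{DRSVint}, rescaled, gives $[w]_{C^\varepsilon(B_{r/8}(x_0))}\le Cr^\gamma$. Now write
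\[
\frac u{d^{\bar\gamma}}=\Big(\frac w{d^\gamma}+c\,\Big(\frac{x_n}d\Big)^\gamma\Big)\,e^{(\gamma-\bar\gamma)\log d}.
\]
The bounds on $w$ control $w/d^\gamma$ in $C^\varepsilon(B_{r/8}(x_0))$. In this ball $|d-x_n|+r|\nabla(d-x_n)|\le Cr^{1+\alpha}$ a.e., so $x_n/d$ is bounded in $C^\alpha$. The last factor is bounded in $C^\varepsilon$, since the H\"older exponent of $\bar\gamma$ is larger than $\varepsilon$.
\end{proof}

\section{Optimality}\label{sec5}

\begin{proof}[Proof of Theorem \ref{sharp}]
We may assume that $\omega\le1$ and that $\omega$ is constant on $[1,\infty)$. In (b) we take $\omega(r)=r^\alpha$ on $[0,1]$. Set
\[
H(t):=\int_0^{|t|}\omega,\qquad\Omega:=\{x_n>-H(x_1)\},\qquad\Phi(x):=\big(x_n+H(x_1)\big)_+^s.
\]
Then $H$ is even, convex and $C^{1,\omega}$, with $H(2t)\le4H(t)$ and $\frac12\omega(t)\le H(t)/t\le\omega(t)$ for $t>0$.

Let $u\in C(\R^n)$ solve $Lu=0$ in $\Omega\cap B_1$, with $u=\Phi$ elsewhere. Its existence is classical, since $\Omega\cap B_1$ satisfies an exterior cone condition: $u(x)$ is the expectation of $\Phi$ at the point where $x+X$ exits this set. Then $u\chi_{B_2}$ solves \eqref{eq} with a bounded right hand side.

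\step1 We claim that
\begin{equation}\label{LPhi}
-L\Phi\ge cF(|x|)\ \text{ in }\Omega,\qquad F(r):=\int_{4r}^1H(y)\max\{r,H(y)\}^{s-1}\frac{dy}{y^{1+2s}},
\end{equation}
where $F(r):=0$ for $r\ge\frac14$.

Let $x\in\Omega$ and $\rho:=x_n+H(x_1)\le2|x|$. Recall that $(-\partial_t^2)^st_+^s=0$ for $t>0$. Hence only the direction $x_1$ contributes to $L\Phi$, and
\[
-L\Phi(x)\ge c_s\int_\R\Big[\big(\rho+H(x_1+y)-H(x_1)\big)_+^s-\big(\rho+H'(x_1)y\big)_+^s\Big]\frac{dy}{|y|^{1+2s}}.
\]
The integrand is nonnegative by convexity. For smooth $H$ the formula is an identity, and in general it follows, as distributions, by mollifying $H$ and using Fatou's lemma.

By symmetry, let $x_1\ge0$. For $-1<y<-4|x|$ we have $H'(x_1)y\le0$ and
\[
H(x_1+y)-H(x_1)\ge H(|y|-2x_1)\ge\tfrac14H(y).
\]
So the bracket is at least $(\rho+\frac14H(y))^s-\rho^s\ge cH(y)\max\{|x|,H(y)\}^{s-1}$, and \eqref{LPhi} follows.

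\step2 We prove (a). Let $b_r(x):=(r^2-|x-re_n|^2)_+^s$. Getoor's formula \cite{Get} states that $(-\partial_t^2)^s(R^2-t^2)_+^s=\Gamma(1+2s)$ for $|t|<R$. Using it on each coordinate line, together with Lemma \ref{kato}(a), gives $Lb_r\le C\chi_{B_{2r}}$ in $\R^n$. For $0<t<\frac18$ define
\[
\lambda_r:=r^{s-1}\int_{\{8r<y<1,\ H(y)<r\}}H(y)\,\frac{dy}{y^{1+2s}},\qquad w_t:=\int_t^{1/8}\lambda_r\,b_r\,\frac{dr}r.
\]
By Fubini's theorem,
\[
Lw_t(x)\le C\int_{\{|x|/2<r<1/8\}}\lambda_r\,\frac{dr}r\le CF(|x|).
\]
So $\Phi+c_1w_t$ is a subsolution in $\Omega$, for some $c_1>0$ independent of $t$. It equals $u$ outside $\Omega\cap B_1$, and therefore lies below $u$. Since $b_r(te_n)\ge(rt)^s$ for $r\ge t$,
\[
\liminf_{t\downarrow0}\frac{u(te_n)}{t^s}\ge c_1\int_0^{1/8}r^s\lambda_r\,\frac{dr}r
=c_1\int_0^1\frac{H(y)}y\Big(\int_{\{H(y)/y<\tau<1/8\}}\tau^{2s-2}\,d\tau\Big)\frac{dy}y.
\]
For small $y$ the last integrand is at least $c\,m_s(\omega(y))/y$, so the integral diverges. As $d(te_n)=t$, this proves (a).

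\step3 We prove (b). Restricting the integral in \eqref{LPhi} to $y\asymp r$, and then to $H(y)\asymp r$, gives $F(r)\ge cr^{\varepsilon_*-s}$ for small $r$.

Suppose that $u/d^s\in C^\varepsilon$ near $0$, where we may take $\varepsilon_*<\varepsilon<\min\{s,2\alpha\}$. Since $u\ge\Phi$, the value $c_0$ of $u/d^s$ at $0$ is at least $1$. Near $0$ we have $(1-C|x|^{2\alpha})\Phi\le d^s\le\Phi$ in $\Omega$. Hence $w:=u-c_0\Phi$ satisfies $|w|\le C|x|^{s+\varepsilon}$ in $\R^n$, while $Lw\ge cF(|x|)$ in $\Omega\cap B_1$.

Test the last inequality with $r^{-n}\varphi(x/r)$, where $0\le\varphi\in C^\infty_c(B_{1/2}(e_n))$ has integral $1$. By \eqref{test} and $s+\varepsilon<2s$, we obtain $cr^{\varepsilon_*-s}\le Cr^{\varepsilon-s}$, which is false for small $r$.
\end{proof}

\section{Integration by parts identities}\label{sec6}

\begin{proof}[Proof of Theorem \ref{ibp}]
\textbf{Step 1.} For a.e.\ $z\in\partial\Omega$, with $C$ independent of $z$, we have
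\begin{equation}\label{H}
\begin{aligned}
|u(x)|&\le CV_\nu(|x-z|)&&\text{in }\R^n,\\
u(x)&=c_zV_\nu\big((x-z)\cdot\nu\big)+o\big(V_\nu(|x-z|)\big)&&\text{as }x\to z.
\end{aligned}
\end{equation}
The same holds for $v$, with $V^*_\nu$ and $c^*_z$. For $C^{1,\omega}$ domains this is Theorem \ref{main}. For convex domains, the first line follows by comparing $\pm u$ with $C\phi((x-z)\cdot\nu)$, where $\phi$ is given by Proposition \ref{profile}(c). By Alexandrov's theorem, $\partial\Omega$ has a second order expansion at a.e.\ point. At such a point, after a dilation, Proposition \ref{pointwise} applies with $\omega(r)=r/4$ and gives the second line.

\step2 By Lemma \ref{kato}(a), $Lu_\pm\le\|f\|_{L^\infty}$ in $\R^n$. So $Lu$ is a signed Radon measure on $\R^n$, equal to $f\,dx$ in $\Omega$. Likewise $L^*v$ is a measure. Since $u$ and $v$ are continuous with compact support, mollification gives
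\[
\int_{\R^n}u(x+re)\,d(L^*v)(x)=\int_{\R^n}v(x-re)\,d(Lu)(x)\qquad\text{for }r\ge0.
\]
For $r=0$ this reads $\int_\Omega ug=\int_\Omega fv$. Hence the integral in \eqref{lhs} equals $I_r-I_r^*$, where
\[
I_r:=-\frac1r\int_{\Omega^c}u(x+re)\,d(L^*v),\qquad I^*_r:=-\frac1r\int_{\Omega^c}v(x-re)\,d(Lu).
\]
We will prove that
\begin{equation}\label{goal}
\lim_{r\downarrow0}I_r=\int_{\partial\Omega}c_z\,c_z^*\,M(\nu)\,(\nu\cdot e)_+\,dz.
\end{equation}
Exchanging $(L,u,e)$ with $(L^*,v,-e)$ then gives the limit of $I_r^*$, with $(\nu\cdot e)_-$, and \eqref{poh} follows.

\step3 We write $I_r$ as an integral over $\partial\Omega$. Fix a radial $\zeta\in C_c(B_3)$ with $\zeta\ge\chi_{B_2}$, and let
\[
\Theta_r(x):=r^{1-n}\int_{\partial\Omega}\zeta\Big(\frac{x-z}r\Big)dz,\qquad\Theta(t):=\int_{\R^{n-1}}\zeta(y',t)\,dy'.
\]
Since $\Omega$ is Lipschitz, there is $c_1>0$ such that $\Theta\ge c_1$ on $[-1,1]$ and, for small $r$, $\Theta_r\ge c_1$ within distance $r$ of $\partial\Omega$. Only such points contribute to $I_r$. Put
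\[
\zeta_{r,z}(y):=\frac{\zeta(y)}{\max\{\Theta_r(z+ry),c_1\}},\qquad\zeta_z(y):=\frac{\zeta(y)}{\max\{\Theta(y\cdot\nu),c_1\}}.
\]
At a.e.\ $z$, the blow-ups of the surface measure converge to that of the tangent plane, so that $\zeta_{r,z}\to\zeta_z$ uniformly. The function $\zeta_z$ has integral $1$ on each hyperplane $\{y\cdot\nu=t\}$ with $|t|\le1$.

By Fubini's theorem, $I_r=\int_{\partial\Omega}Q_r(z)\,dz+o(1)$, where
\[
Q_r(z):=-r^{-n}\int_{\R^n}\zeta_{r,z}\Big(\frac{x-z}r\Big)\,u(x+re)\,d(L^*v)(x).
\]
The error comes from integrating over $\R^n$ rather than $\Omega^c$. It is at most $C\|g\|_{L^\infty}\sup_{\{d\le4r\}}|u|$.

\step4 Fix $z$ as in Steps 1 and 3, and set
\[
u_r(y):=\frac{u(z+ry)}{V_\nu(r)},\quad v_r(y):=\frac{v(z+ry)}{V^*_\nu(r)},\quad U_r(y):=\frac{V_\nu(ry\cdot\nu)}{V_\nu(r)},\quad U^*_r(y):=\frac{V^*_\nu(ry\cdot\nu)}{V^*_\nu(r)}.
\]
With $k_r:=r^{-2s}V_\nu(r)V_\nu^*(r)\asymp1$, we have
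\[
Q_r(z)=-k_r\int\zeta_{r,z}(y)\,u_r(y+e)\,d(L_r^*v_r)(y).
\]
By \eqref{H}, the four functions are bounded by $C(1+|y|)^{2s-\delta}$, and both $u_r-c_zU_r$ and $v_r-c_z^*U_r^*$ tend to $0$ locally uniformly.

In $\R^n$ we have $L_r^*(v_r)_\pm\le Cr^{2s}/V^*_\nu(r)\le C$ and $L_r^*U_r^*\le0$. Testing with a cutoff and using \eqref{test}, we see that $L_r^*v_r$ and $L_r^*U_r^*$ have total variation at most $C$ in $B_4$. In particular $|Q_r(z)|\le C$, uniformly in $z$.

The measures $L_r^*(v_r-c_z^*U_r^*)$ tend to $0$ as distributions, by \eqref{test}. As their masses in $B_4$ are bounded, they also tend to $0$ against the functions $\zeta_zU_r(\cdot+e)$, which are bounded, equicontinuous, and supported in $B_3$. Therefore
\begin{align*}
Q_r(z)&=-c_zc_z^*\,k_r\int\zeta_z(y)\,U_r(y+e)\,d(L_r^*U_r^*)(y)+o(1)\\
&=-\frac{c_zc_z^*}r\int_\R V_\nu(t+r\,\nu\cdot e)\,d\big((L^*)^\nu V_\nu^*\big)(t)+o(1).
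\end{align*}
In the second line we integrated along the hyperplanes $\{y\cdot\nu=t\}$, of which only those with $-1\le t\le0$ contribute, and undid the scaling. By \eqref{flat} for $L^*$, $Q_r(z)\to c_zc_z^*M(\nu)(\nu\cdot e)_+$. Dominated convergence gives \eqref{goal}.

\step5 If $u,v\in W^{1,1}$, the difference quotients in \eqref{lhs} converge in $L^1$, so the limit is the ordinary integral. Finally, let $s>\frac12$. The measure $Lu$ is finite, because $u$ is bounded with compact support. We have $u=P_1u+\int_0^1P_tLu\,dt$, and $\|\nabla P_tLu\|_{L^1}\le Ct^{-1/2s}$ by Lemma \ref{heat}. This is integrable at $t=0$, so $u\in W^{1,1}(\R^n)$. The same holds for $v$.
\end{proof}

\begin{thebibliography}{DRSV}

\bibitem[Ber]{Ber} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem[BGR]{BGR} K. Bogdan, T. Grzywny, M. Ryznar, \emph{Barriers, exit time and survival probability for unimodal L\'evy processes}, Probab. Theory Related Fields 162 (2015).

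\bibitem[CS]{CS} S. Cho, R. Song, \emph{Abnormal boundary decay for stable operators}, preprint (2025).

\bibitem[CFR]{CFR} R. Colombo, X. Fern\'andez-Real, X. Ros-Oton, \emph{The fractional Laplacian in Lipschitz domains: Dahlberg's Theorem and $L^2$-solvability}, arXiv:2607.14909.

\bibitem[DRSV]{DRSV} S. Dipierro, X. Ros-Oton, J. Serra, E. Valdinoci, \emph{Non-symmetric stable operators: regularity theory and integration by parts}, Adv. Math. 401 (2022); arXiv:2012.04833.

\bibitem[FR]{FR} X. Fern\'andez-Real, X. Ros-Oton, \emph{Integro-Differential Elliptic Equations}, Birkh\"auser, 2024.

\bibitem[Gar]{Gar} J. B. Garnett, \emph{Bounded Analytic Functions}, Springer, 2007.

\bibitem[Get]{Get} R. K. Getoor, \emph{First passage times for symmetric stable processes in space}, Trans. Amer. Math. Soc. 101 (1961).

\bibitem[Gb1]{Gb1} G. Grubb, \emph{Fractional Laplacians on domains, a development of H\"ormander's theory of $\mu$-transmission pseudodifferential operators}, Adv. Math. 268 (2015).

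\bibitem[Gb2]{Gb2} G. Grubb, \emph{Integration by parts and Pohozaev identities for space-dependent fractional-order operators}, J. Differential Equations 261 (2016).

\bibitem[Gb3]{Gb3} G. Grubb, \emph{Integration by parts for nonsymmetric fractional-order operators on a halfspace}, J. Math. Anal. Appl. 499 (2021).

\bibitem[Gr]{Gr} F. Grube, \emph{Boundary regularity and Hopf lemma for nondegenerate stable operators}, arXiv:2410.00829.

\bibitem[GR]{GR} F. Grube, X. Ros-Oton, \emph{Boundary regularity for general elliptic operators of order $2s$}, arXiv:2605.18711.

\bibitem[Jus]{Jus} T. Juszczyszyn, \emph{Decay rate of harmonic functions for non-symmetric strictly $\alpha$-stable L\'evy processes}, arXiv:1912.09602.

\bibitem[RS1]{RS1} X. Ros-Oton, J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014).

\bibitem[RS2]{RS2} X. Ros-Oton, J. Serra, \emph{The Pohozaev identity for the fractional Laplacian}, Arch. Ration. Mech. Anal. 213 (2014).

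\bibitem[RS3]{RS3} X. Ros-Oton, J. Serra, \emph{Regularity theory for general stable operators}, J. Differential Equations 260 (2016).

\bibitem[RS4]{RS4} X. Ros-Oton, J. Serra, \emph{Boundary regularity estimates for nonlocal elliptic equations in $C^1$ and $C^{1,\alpha}$ domains}, Ann. Mat. Pura Appl. 196 (2017).

\bibitem[RSV]{RSV} X. Ros-Oton, J. Serra, E. Valdinoci, \emph{Pohozaev identities for anisotropic integro-differential operators}, Comm. Partial Differential Equations 42 (2017).

\bibitem[RW]{RW} X. Ros-Oton, M. Weidner, \emph{Optimal regularity for nonlocal elliptic equations and free boundary problems}, preprint (2024).

\bibitem[Sat]{Sat} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem[Sil]{Sil} M. L. Silverstein, \emph{Classification of coharmonic and coinvariant functions for a L\'evy process}, Ann. Probab. 8 (1980).

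\bibitem[Vig]{Vig} V. Vigon, \emph{Votre L\'evy rampe-t-il?}, J. London Math. Soc. 65 (2002).

\end{thebibliography}

\end{document}
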